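# Self-covering manifolds fiber over the circle: a proof by the ascending chain condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin, Su and Wang proved a fibering theorem for closed manifolds with free abelian fundamental group that are homotopy equivalent to a cyclic cover of themselves. Its main step is to show that the infinite cyclic cover is finitely dominated. We replace the commutative algebra and the spectral sequence in that step by one ascending chain of submodules. We also shorten the proof of their statement about the monodromy. The argument does not use commutativity, so both the finiteness theorem and the fibering theorem extend to virtually polycyclic groups, torsion-free in the second case.

## 1. Introduction

### 1.1. Statements

CAT denotes any of the categories DIFF, PL and TOP. A CW complex has *finite type* if it has finitely many cells in each dimension. Two CAT automorphisms of $F$ are *pseudo-isotopic* if they are the restrictions to $F\times 0$ and $F\times 1$ of a CAT automorphism of $F\times[0,1]$.

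Let $X$ be a connected CW complex or a connected closed manifold with
$$\pi_1X=\Gamma=G\rtimes\langle t\rangle,\qquad \langle t\rangle\cong\mathbb Z .$$
Let $X_k$ and $X_\infty$ be the covers with fundamental groups $G\rtimes\langle t^k\rangle$ and $G$. The self-covering hypothesis is the following.

> **(S)** For some $k\ge2$ there is a homotopy equivalence $h\colon X\to X_k$ with $h_\sharp(G)=G$.

Since $h_\sharp$ induces an isomorphism of the quotients by $G$, we have $h_\sharp(t)\in t^{\varepsilon k}G$ with $\varepsilon=\pm1$. In the terminology of [QSW], $h$ preserves the orientation of the deck transformations if $\varepsilon=1$ and reverses it if $\varepsilon=-1$.

**Theorem A.** *Suppose that $X$ satisfies* (S) *and that $G$ is virtually polycyclic, for example finitely generated abelian. If $X$ is homotopy equivalent to a CW complex of finite type (respectively, is finitely dominated), then so is $X_\infty$.*

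**Theorem B.** *Let $M$ be a connected closed CAT manifold satisfying* (S)*, where $G$ is torsion-free and virtually polycyclic, for example $G=\mathbb Z^r$. Assume either that $\dim M\ge6$, or that $\dim M=5$, $G=1$ and* CAT $=$ TOP*. Then:*

1. *$M$ is a CAT fiber bundle over $S^1$ with connected fiber $F$ and $\pi_1F=G$.*
2. *If $f\colon F\to F$ is the monodromy, there is a homotopy equivalence $g\colon F\to F$ with $f^kg\simeq gf^{\varepsilon}$.*
3. *If $h$ is a CAT isomorphism, there is a CAT automorphism $g$ of $F$ such that $f^kg$ is CAT pseudo-isotopic to $gf^{\varepsilon}$.*

For abelian $\Gamma$ these are exactly Theorems A and B of Qin, Su and Wang [QSW]. Theorem B is their main result, and Theorem A is its key step.

### 1.2. Previous proofs

By Wall's finiteness theory, Theorem A amounts to showing that each homology group of the universal cover is finitely generated over $\mathbb ZG$, and not merely over $\mathbb Z\Gamma$.

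The original proof [QSW, §§2–3] has four parts:

- a criterion for finite generation in terms of residue fields, proved by primary decomposition;
- integrality of certain eigenvalues, proved with the Mori–Nagata theorem;
- a bound on the twisted Betti numbers of the covers $X_{k^i}$;
- an induction on degree through the universal coefficient spectral sequence.

Qin and Su [QS, Theorems A, F and Q] extended the finiteness theorem, and fibering in dimension at least 6, to deck group $\mathbb Z^n$. They still assume that the fundamental group is abelian. The proof of their algebraic theorem takes three sections and uses commutative algebra and schemes.

Independently of [QSW], Mundet i Riera [M, §6] proved a finite generation theorem for modules on which $t$ has roots of arbitrarily large order. It gives the required algebraic statement when $G=1$. His proof is more elementary, and uses a prime filtration and localization. Daura Serrano [D, §6] extended it to certain skew Laurent rings whose coefficient ring has localizable prime ideals.

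### 1.3. What is new

1. Lemma 1 replaces §§2–3 of [QSW]. It treats each homology group separately, and its proof uses only inclusions of submodules and the ascending chain condition. No prime ideals, localization, dimensions or eigenvalues appear.
2. Theorem B(3) follows from one application of the $s$-cobordism theorem in $F\times\mathbb R$. This replaces the uniqueness theorem for fibers [QSW, Proposition 5.2], which needs an embedded cobordism in $M\times[0,1]$, a van Kampen computation and two applications of the $s$-cobordism theorem.
3. The theorems hold for the nonabelian groups stated above. This answers [QSW, Question 7.1] for virtually polycyclic $G$. The proof also answers [QSW, Question 7.2], which asks for a proof without extensive commutative algebra.

We do not treat arbitrary finitely presented $G$, or the higher-rank theorem of [QS]. The results we quote are classical theorems that do not concern self-coverings. No result of [QSW], [QS], [M] or [D] is used.

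## 2. The finiteness lemma

**Lemma 1.** *Let $\Gamma=G\rtimes\langle t\rangle$, where $\mathbb ZG$ is left Noetherian. Let $\phi$ be an endomorphism of $\Gamma$ with $\phi(G)=G$ and $\phi(t)\in t^kG$, where $|k|\ge2$. Let $H$ be a finitely generated $\mathbb Z\Gamma$-module with an additive bijection $\theta\colon H\to H$ such that*
$$\theta(\gamma x)=\phi(\gamma)\,\theta(x)\qquad(\gamma\in\Gamma,\ x\in H).$$
*Then $H$ is finitely generated over $\mathbb ZG$.*

The idea is that $\theta$ stretches $H$ by a factor $k$ in the $t$-direction. So $\theta^{-1}$ pulls a distant "half-line" of $H$ towards the origin, but never far past it. The ascending chain condition forces this process to stop.

*Proof.* Replacing $\phi$ and $\theta$ by their squares, we may assume $k\ge2$. In this proof, *submodule* means $\mathbb ZG$-submodule. If $N$ is a submodule, then so are $t^iN$, $\theta N$ and $\theta^{-1}N$, because $G$ is normal and $\phi(G)=G$. The first two are finitely generated if $N$ is. Since $\phi(t^i)\in t^{ki}G$,
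$$\theta(t^iN)=t^{ki}\,\theta N. \tag{1}$$
Choose a finitely generated submodule $V$ with $H=\sum_{i\in\mathbb Z}t^iV$, and put
$$L=\sum_{i\ge0}t^iV,\qquad\text{so that}\qquad tL\subseteq L,\quad \theta L=\sum_{i\ge0}t^{ki}\theta V .$$

**Step 1. There is an integer $c\ge0$ with**
$$t^cL\subseteq\theta L\subseteq t^{-c}L. \tag{2}$$

The module $H$ is the increasing union of the submodules $t^{-n}L$, $n\ge 0$. Applying the surjection $\theta$ shows that it is also the increasing union of the $t^{-kn}\theta L$. So if $c$ is a large multiple of $k$, then
$$\theta V\subseteq t^{-c}L,\qquad V+tV+\dots+t^{k-1}V\subseteq t^{-c}\theta L .$$
Both right-hand sides are mapped into themselves by $t^k$. Applying $t^{ki}$ and summing over $i\ge0$ gives $\theta L\subseteq t^{-c}L$ and $L\subseteq t^{-c}\theta L$. This is (2).

**Step 2. $L=tL$.**

Put $A=t^{c+1}L$ and $B=t^{-c}L$, so that $A\subseteq B$. By (1), (2) and $k\ge2$,
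$$\theta A\subseteq t^{k(c+1)-c}L\subseteq tA\subseteq A,\qquad\quad \theta B\supseteq t^{c-kc}L\supseteq B. \tag{3}$$
As $\theta$ is bijective, $A\subseteq\theta^{-1}A$ and $\theta^{-1}B\subseteq B$. Hence
$$A\subseteq\theta^{-1}A\subseteq\theta^{-2}A\subseteq\cdots\subseteq B .$$
The quotient $B/A$ is generated by the images of the $t^iV$ with $|i|\le c$, so it is a Noetherian $\mathbb ZG$-module. Therefore $\theta^{-n}A=\theta^{-n-1}A$ for some $n$, which means $\theta A=A$. Now (3) gives $A=tA$, and so $L=tL$.

**Step 3. Conclusion.**

By Step 2, $V\subseteq\sum_{i\ge1}t^iV$. The hypotheses also hold with $t^{-1}$ in place of $t$, so $V\subseteq\sum_{i\ge1}t^{-i}V$ as well. Since $V$ is finitely generated, there is $m\ge1$ with
$$V\subseteq tV+\dots+t^mV,\qquad V\subseteq t^{-m}V+\dots+t^{-1}V .$$
Thus the finitely generated submodule $U=tV+\dots+t^mV$ contains both $V$ and $t^{m+1}V$. It follows that $t^{-1}U\subseteq U$ and $tU\subseteq U$. So $U$ contains every $t^iV$, and $U=H$. ∎

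Two ideas here have precedents. Trapping the iterates of an operator that divides degrees is familiar for Cartier operators in characteristic $p$, as in Anderson [A]. Step 3 is the rank-one case of an argument of Bieri and Strebel [BS].

## 3. Proof of Theorem A

If $G$ is virtually polycyclic, then so is $\Gamma$. Virtually polycyclic groups are finitely presented, and their integral group rings are Noetherian [H]. In the abelian case the latter fact is Hilbert's basis theorem.

**Wall's theorem** [Wa, Theorems A, B, E, F]. *Let $Y$ be a connected space of CW homotopy type, with fundamental group $\pi$ and universal cover $\widetilde Y$.*

(a) *If $\pi$ is finitely presented, $\mathbb Z\pi$ is Noetherian, and every $H_j(\widetilde Y;\mathbb Z)$ is finitely generated over $\mathbb Z\pi$, then $Y$ is homotopy equivalent to a complex of finite type.*

(b) *$Y$ is finitely dominated if and only if it is homotopy equivalent both to a complex of finite type and to a finite-dimensional complex.*

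*Proof of Theorem A.* Let $\phi\colon\Gamma\to\Gamma$ be $h_\sharp$ followed by the inclusion $\pi_1X_k\subseteq\Gamma$. The spaces $X$, $X_k$ and $X_\infty$ have the same universal cover $\widetilde X$. The map $h$ lifts to a homotopy equivalence $\tilde h\colon\widetilde X\to\widetilde X$ with
$$\tilde h(\gamma x)=\phi(\gamma)\,\tilde h(x). \tag{4}$$

Suppose $X$ is homotopy equivalent to a complex of finite type. Since $\mathbb Z\Gamma$ is Noetherian, each $H_j(\widetilde X;\mathbb Z)$ is finitely generated over $\mathbb Z\Gamma$. By Lemma 1 with $\theta=\tilde h_*$, it is finitely generated over $\mathbb ZG$. By (a), $X_\infty$ is homotopy equivalent to a complex of finite type.

The property of being homotopy equivalent to a finite-dimensional complex passes to covers. The assertion about finite domination therefore follows from (b). ∎

## 4. Proof of Theorem B

### 4.1. Classical results

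**Whitehead groups.** *If $\pi$ is free abelian of finite rank* [BHS]*, or more generally torsion-free and virtually polycyclic* [FH]*, then $\operatorname{Wh}(\pi)=0$.*

**The $s$-cobordism theorem** (see [KS, Essay III] and [FQ, Theorem 7.1A]). *Let $W$ be a compact CAT $h$-cobordism on a connected closed manifold $F$. Suppose either that $\dim W\ge6$ and $\operatorname{Wh}(\pi_1F)=0$, or that $\dim W=5$, $\pi_1F=1$ and* CAT $=$ TOP*. Then $W$ is CAT isomorphic to $F\times[0,1]$ relative to $F$.*

**The fibering theorem.** *Let $M$ be a connected closed CAT manifold, and let $\chi\colon\pi_1M\to\mathbb Z$ be an epimorphism whose infinite cyclic cover is finitely dominated. Suppose either that $\dim M\ge6$ and $\operatorname{Wh}(\pi_1M)=0$, or that $\dim M=5$, $\pi_1M=\mathbb Z$ and* CAT $=$ TOP*. Then $\chi$ is induced by a CAT bundle projection $M\to S^1$.*

In dimension at least 6 this is due to Browder–Levine [BL], Farrell [F] and Siebenmann [S], with [KS] for TOP.

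For dimension 5 see Weinberger [We]. We recall how this case follows from Cappell's and Freedman's theorems; [QSW] use the same route. The infinite cyclic cover is a simply connected Poincaré complex of dimension 4 [G], so it is homotopy equivalent to a closed topological 4-manifold $N$ [FQ]. Thus $M$ is homotopy equivalent to the mapping torus of a self-equivalence of $N$. By [C, Corollary 6], this equivalence splits along $N$. Cutting $M$ along the resulting submanifold gives a simply connected $h$-cobordism, which is a product.

### 4.2. Parts (1) and (2)

A closed manifold is finitely dominated, so $M_\infty$ is finitely dominated by Theorem A. The group $\Gamma$ is torsion-free and virtually polycyclic, so $\operatorname{Wh}(\Gamma)=0$. The fibering theorem gives a bundle $M\to S^1$ inducing $\Gamma\to\Gamma/G=\mathbb Z$. By the homotopy exact sequence, its fiber $F$ is connected and $\pi_1F=G$. This proves (1).

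We may now identify $M_\infty$ with $F\times\mathbb R$ so that $t$ acts by
$$d(x,s)=(f(x),s+1).$$
By (4), $h$ lifts to a homotopy equivalence $\bar h\colon F\times\mathbb R\to F\times\mathbb R$ with $\bar hd=d^{\varepsilon k}\bar h$. Equivalently,
$$d^k\bar h=\bar h\,d^{\varepsilon}. \tag{5}$$
Let $i(x)=(x,0)$ and $p(x,s)=x$. Then $g=p\bar hi$ is a homotopy equivalence of $F$, and
$$f^kg=p\,d^k\bar h\,i=p\,\bar h\,d^{\varepsilon}i\simeq gf^{\varepsilon}.$$
This proves (2), by the same computation as in [QSW].

### 4.3. Part (3)

Suppose $h$ is a CAT isomorphism. Then so is $\bar h$. Define automorphisms of $F\times\mathbb R$ by
$$u(x,s)=\bar h(x,\varepsilon s),\qquad e(x,s)=(f^{\varepsilon}(x),s+1).$$
Equation (5) becomes
$$d^ku=ue. \tag{6}$$
In particular $u(e^nz)=d^{kn}u(z)$ for all $n\in\mathbb Z$, so $u$ preserves each of the two ends of $F\times\mathbb R$.

We first straighten $u$ near $-\infty$, using the classical observation that two disjoint cross-sections of $F\times\mathbb R$ bound an $h$-cobordism. Choose $a<0$ with $u(F\times[0,\infty))\subseteq F\times(a,\infty)$. Let $W$ be the compact region between $F\times a$ and $u(F\times0)$.

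The manifold $F\times\mathbb R$ is obtained from $W$ by attaching the collars $F\times(-\infty,a]$ and $u(F\times[0,\infty))$, so it deformation retracts to $W$. Each boundary component of $W$ is also a deformation retract of $F\times\mathbb R$. Hence $W$ is an $h$-cobordism.

Since $\operatorname{Wh}(G)=0$, the $s$-cobordism theorem gives a CAT isomorphism $w\colon F\times[a,0]\to W$ that agrees with $u$ on $F\times0$. Define a CAT automorphism $g$ of $F$ by $w(x,a)=(g(x),a)$. We obtain a CAT automorphism $v$ of $F\times\mathbb R$ by setting
$$v=\begin{cases} g\times\mathrm{id}&\text{on }F\times(-\infty,a],\\ w&\text{on }F\times[a,0],\\ u&\text{on }F\times[0,\infty).\end{cases}$$
In DIFF we first adjust $w$ relative to the boundary, by uniqueness of collars, so that the pieces fit smoothly.

Now consider the automorphism $\beta=v^{-1}d^k\,v\,e^{-1}$. By (6) and the definition of $v$,
$$\beta(x,s)=\begin{cases}(x,s)&\text{for }s\gg0,\\ \bigl(g^{-1}f^kgf^{-\varepsilon}(x),\ s+k-1\bigr)&\text{for }s\ll0.\end{cases}$$
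For large $T$, it therefore maps $F\times[-T,T]$ onto $F\times[-T+k-1,T]$. Rescaling both intervals affinely to $[0,1]$ gives a pseudo-isotopy from $g^{-1}f^kgf^{-\varepsilon}$ to the identity. Composing with $g\times\mathrm{id}$ on the left and $f^{\varepsilon}\times\mathrm{id}$ on the right gives a pseudo-isotopy from $f^kg$ to $gf^{\varepsilon}$. This proves (3). ∎
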